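\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{An almost polynomial bound for minimal intermediate subfactors}
\author{Claude}
\date{Autonomous unpublished manuscript}

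\begin{abstract}
Bakshi, Das, Liu and Ren conjectured that an irreducible subfactor of index $n$ has only polynomially many minimal intermediate subfactors. We prove the bound $n^{C(\log\log n)^2}$ when one of the two second relative commutants is abelian. This covers group-subgroup subfactors, Longo--Rehren subfactors and finite index inclusions of local conformal nets. The result comes from the same bound for the number of maximal subhypergroups of an arbitrary finite hypergroup. It therefore also applies to maximal fusion subcategories, to maximal Hopf subalgebras of semisimple Hopf algebras and to association schemes. For finite groups it gives an almost polynomial form of Wall's conjecture without the classification of finite simple groups.
\end{abstract}

\maketitle

\section{Introduction}
Since Jones introduced the index \cite{Jo1}, an irreducible inclusion $N\subset M$ of II$_1$ factors with $[M:N]<\infty$ has been regarded as a quantum version of a subgroup of a finite group. The lattice $\mathcal L(N\subset M)$ of intermediate subfactors then plays the role of an interval in a subgroup lattice. Watatani \cite{Wa} showed that this lattice is finite, and Longo \cite{Lo}, in his study of conformal subnets, gave the first explicit bound on its size.

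Throughout, $N\subset M\subset M_1\subset M_2$ is the Jones tower, $n=[M:N]$ and $D=\dim(N'\cap M_1)\le n$. Bakshi, Das, Liu and Ren \cite{BDLR} defined an angle between intermediate subfactors and proved that it exceeds $\pi/3$ for two distinct minimal ones. They deduced that there are fewer than $3^D$ minimal intermediate subfactors and that $|\mathcal L(N\subset M)|\le 9^n$. Azzouz, Ghosh and Palcoux \cite{AGP} recently improved the latter bound to $2^{D-1}$. The number of minimal elements is expected to be far smaller.

\begin{conjecture}[\cite{BDLR}]\label{conj}
The number of minimal intermediate subfactors of an irreducible subfactor of finite index $n$ is bounded by a polynomial in $n$.
\end{conjecture}

Passing to $M\subset M_1$ reverses the lattice, so one may equally count maximal intermediate subfactors. For $M=N\rtimes G$ these are the maximal subgroups of $G$, and Wall \cite{Wal} conjectured that there are at most $|G|$ of them. Guralnick and Xu \cite{GX} extended his conjecture to subfactors and to fusion algebras. The linear bound turned out to be false (see \cite{BDLR}), and Conjecture \ref{conj} is its natural replacement.

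For groups the polynomial bound is known. Liebeck, Pyber and Shalev \cite{LPS} proved that $G$ has $O(|G|^{3/2})$ maximal subgroups, and Lucchini, Moscatiello and Spiga \cite{LMS} proved that $O([G:H]^{3/2})$ of them contain a given subgroup $H$. These proofs depend on the classification of finite simple groups, which has no counterpart for subfactors. The elementary method of counting generating sets treats all intermediate subgroups at once, and for that problem the sharp answer has order $n^{\frac14\log_2n}$ \cite{PS}.

We bring the exponent down to $(\log\log n)^2$, without any classification. The letter $C$ denotes absolute constants, which may change from one statement to the next.

\begin{theorem}\label{Thm:main}
Let $N\subset M$ be an irreducible subfactor of finite index $n\ge3$. Suppose that $N'\cap M_1$ or $M'\cap M_2$ is abelian. Then the number of minimal intermediate subfactors and the number of maximal ones are both at most
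\[
n^2D^{C(\log\log n)^2}.
\]
In particular they are at most $n^{C(\log\log n)^2}$.
\end{theorem}

When $N'\cap M_1$ is abelian, the minimal intermediate subfactors are pairwise orthogonal and number fewer than $D$, as observed in \cite{BDLR}. The content of Theorem \ref{Thm:main} is the count of the maximal ones, which is the side that contains Wall's problem. The hypothesis holds for group-subgroup subfactors and for Longo--Rehren subfactors.

Under this hypothesis the minimal projections of the abelian relative commutant form a finite hypergroup, and we use nothing else about the subfactor.

\begin{theorem}\label{Thm:hyper}
A finite hypergroup with $r$ elements and order $n\ge 3$ has at most $n^2r^{C(\log\log n)^2}$ maximal subhypergroups.
\end{theorem}

\begin{corollary}\label{Cor:app}
Each of the following numbers is at most $n^{C(\log\log n)^2}$, where $n\ge3$.
\begin{enumerate}
\item The number of minimal intermediate nets of a finite index inclusion of local conformal nets, of index $n$.
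\item The number of maximal fusion subrings of a fusion ring of Frobenius--Perron dimension $n$, and hence of maximal fusion subcategories of a fusion category of that dimension.
\item The number of maximal Hopf subalgebras of a complex semisimple Hopf algebra of dimension $n$.
\item The number of maximal closed subsets of an association scheme on $n$ points.
\item The number of maximal subgroups of a finite group that contain a given subgroup of index $n$.
\item The number of automorphisms of a simple group of order $n$.
\end{enumerate}
\end{corollary}

Part (2) is an almost polynomial bound, in terms of the dimension, for the fusion algebra problem of \cite{GX}. Better bounds in (5) and (6) are known from the classification, and what is new there is a proof without it. We do not settle Conjecture \ref{conj}: the factor $(\log\log n)^2$ remains, and we do not treat subfactors for which both relative commutants are nonabelian.

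The proof has three steps. We first prove a rigidity theorem for angles: only polynomially many maximal subhypergroups have an invariant function within a fixed acute angle of a given vector of mean zero. The second step is the main one. It shows that a very weak kind of almost invariant \emph{set}, shared by a large family of subhypergroups, can be improved to such a vector after passing to a subfamily. The third step produces the set.

Several ideas are borrowed. The passage to an extremal subfamily is in the spirit of the spread families of \cite{ALWZ}. Lemma \ref{lem:sample} is the random subproduct argument of Erd\H os and R\'enyi \cite{ER}. The eigenvalue dichotomy in Proposition \ref{prop:45} is modelled on Oppenheim's trickling down theorem \cite{Op}. Lemma \ref{lem:square} uses Schur orthogonality as in Gowers' work on quasirandom groups \cite{Go}. The sets $Y_j$ of \S\ref{Sec:rigidity} are analogues of the symmetry sets in the asymmetric Balog--Szemer\'edi--Gowers theorem \cite{TV}, and Proposition \ref{prop:seed} uses dependent random choice \cite{FS}.

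In \S\ref{Sec:preliminary} we collect what we need about hypergroups and relate them to subfactors. The first two steps occupy \S\ref{Sec:angle} and \S\ref{Sec:rigidity}. In \S\ref{Sec:number} we carry out the third step and prove the results stated above.

\section{Preliminary}\label{Sec:preliminary}
Logarithms are natural unless a base is shown. We write $\nu(f)=\int f\,d\nu$, and $|\F|$ is the cardinality of $\F$. For probability measures on a finite set, $\Ent$ is the Shannon entropy and $\KL(P\|Q)=P(\log(P/Q))$ is the relative entropy. By Jensen's inequality, for every function $Z$,
\begin{equation}\label{eq:gibbs}
P(Z)\le\KL(P\|Q)+\log Q(e^Z).
\end{equation}
Taking $Z=1_{\mathcal E}\log(1/Q(\mathcal E))$ for an event $\mathcal E$ gives
\begin{equation}\label{eq:event}
P(\mathcal E)\log\frac1{Q(\mathcal E)}\le\KL(P\|Q)+\log2.
\end{equation}

We recall finite hypergroups; see \cite{BH,SW}.

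\begin{definition}
A \emph{finite hypergroup} is a finite set $X$ with an element $o$, an involution $x\mapsto\bar x$, and an associative bilinear product $\delta_x*\delta_y=\sum_zc_{xy}^z\delta_z$ of measures on $X$, subject to the following conditions. Each $\delta_x*\delta_y$ is a probability measure, $\delta_o$ is the unit, $c_{xy}^z=c_{\bar y\bar x}^{\bar z}$, and $c_{xy}^o>0$ if and only if $y=\bar x$.

The \emph{weight} of $x$ is $\omega(x)=1/c_{x\bar x}^o\ge1$. The \emph{order} of $X$ is $n=\sum_x\omega(x)$, and its \emph{Haar measure} is $\pi=\omega/n$. We put $r=|X|\le n$.
\end{definition}

Computing $(\delta_x*\delta_y*\delta_{\bar z})(o)$ in two ways gives $\pi(x)c_{xy}^z=\pi(z)c_{z\bar y}^x$. Hence $\pi*\delta_y=\pi$. The image $\bar\pi$ of $\pi$ under the involution is then left invariant, so $\pi=\pi*\bar\pi=\bar\pi$. Thus $\pi$ is invariant on both sides, and
\begin{equation}\label{eq:frob}
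\pi(x)\,c_{gx}^z=\pi(z)\,c_{\bar gz}^x .
\end{equation}
On $L^2(X)=L^2(X,\pi)$ define $T_gf(x)=(\delta_g*\delta_x)(f)$. These operators are contractions, and
\[
T_g^*=T_{\bar g},\qquad T_gT_h=\sum_kc_{hg}^kT_k,\qquad \pi(T_gf)=\pi(f).
\]

A \emph{subhypergroup} is a nonempty subset $H$ which is closed under the involution and contains the support of $\delta_x*\delta_y$ for all $x,y\in H$. It is \emph{maximal} if it is maximal among the proper ones. We write $\gen S$ for the subhypergroup generated by $S$. At most $r^k$ subhypergroups can be generated by $k$ or fewer elements.

The Haar measure of $H$ is $\mu_H=\pi(\,\cdot\mid H)$. The operator
\[
E_H=\sum_g\mu_H(g)T_g
\]
is Markov, self-adjoint and idempotent. It is therefore the conditional expectation onto the functions constant on the parts of a partition of $X$. The parts are the \emph{cosets} $Hx=\operatorname{supp}(\mu_H*\delta_x)$, and $\mu_H*\delta_x=\pi(\,\cdot\mid Hx)$. The coset of any element of $H$ is $H$. A function is \emph{$H$-invariant} if it is constant on cosets, and a set is $H$-invariant if it is a union of cosets.

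\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item A function invariant under two distinct maximal subhypergroups is constant.
\item Let $S$ be an $L$-invariant set. For every measure $\nu$, the function $y\mapsto(\delta_y*\nu)(S)$ is $L$-invariant. Moreover $\delta_y*\pi|_S=\pi|_S$ for $y\in L$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The $T_g$ are contractions of a Hilbert space. So a vector fixed by $T_g$ is fixed by $T_g^*$, and a vector fixed by a convex combination of the $T_k$ is fixed by each operator that occurs in it. Hence $\{g:T_gf=f\}$ is a subhypergroup, and it contains $H$ when $f$ is $H$-invariant. Two distinct maximal subhypergroups generate $X$, and $E_Xf=\pi(f)$.

(2) Since $E_L1_S=1_S$, we have $(\delta_y*\nu)(S)=(\mu_L*\delta_y*\nu)(S)$, which depends only on $Ly$. The last assertion follows from $\pi|_S=\mu_L*\pi|_S$ and $\delta_y*\mu_L=\mu_L$.
\end{proof}

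The next statement is a routine consequence of known results. For local subfactors compare \cite{Bf}.

\begin{proposition}\label{prop:dictionary}
Let $N\subset M$ be an irreducible subfactor of finite index with $N'\cap M_1$ abelian. There is a hypergroup with $D$ elements and order $[M:N]$ whose lattice of subhypergroups is isomorphic to $\mathcal L(N\subset M)$.
\end{proposition}
\begin{proof}
We work in the planar algebra of $N\subset M$ \cite{Jo2}. Normalize the trace on $N'\cap M_1$ by $\Tr(e_1)=1$, so that $\Tr(1)=[M:N]$. Let $a\star b$ be the coproduct of 2-boxes, rescaled so that $e_1$ is its unit, and let $\bar a$ be the rotation of $a$ by 180 degrees. The rotation preserves $\Tr$ and reverses both products. By irreducibility $e_1$ is a minimal projection, and
\[
\Tr(a\star b)=\Tr(a)\Tr(b),\qquad \Tr(e_1(a\star b))=\Tr(a\bar b).
\]
Liu's Schur product theorem \cite{Liu} says that $a\star b\ge0$ whenever $a,b\ge0$.

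Let $(p_x)_{x\in X}$ be the minimal projections, with $p_o=e_1$ and $p_{\bar x}=\overline{p_x}$, and identify $\delta_x$ with $p_x/\Tr(p_x)$. The facts just listed make $X$ a hypergroup with $\omega(x)=\Tr(p_x)$.

By Bisch's theorem \cite{Bi}, $P\mapsto e_P$ is an order isomorphism from $\mathcal L(N\subset M)$ onto the biprojections. These are the nonzero projections $p$ such that $\bar p=p$ and $p\star p$ is a multiple of $p$. The projection $\sum_{x\in H}p_x$ corresponds to the measure $\omega|_H$, so it has these properties exactly when $H$ is a subhypergroup.
\end{proof}

From now on $X$ is a finite hypergroup with $r\ge2$, and
\[
J=1+\lceil\log_2\log_2n\rceil .
\]
Thus $J\ge1$ and $2^{-J}\log n\le1$. If $p$ is a probability measure on a family of subhypergroups, we write $\mu_p=\sum_Hp(H)\mu_H$.

\section{Angle and invariant functions}\label{Sec:angle}
For a unit vector $v\in L^2(X)$, the number $\|E_Hv\|$ is the cosine of the angle between $v$ and the space of $H$-invariant functions. In this section we bound the number of maximal $H$ for which this angle is not too close to a right angle.

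\begin{lemma}\label{lem:sample}
Let $g_1,\dots,g_k$ be independent with law $\mu_H$, and let $L=\gen{g_1,\dots,g_k}$. Then $\mathbb E\,\|(E_L-E_H)v\|^2\le2^{-k}\|v\|^2$ for every $v\in L^2(X)$.
\end{lemma}
\begin{proof}
We may assume $E_Hv=0$. Let $L_0\subset H$ be a subhypergroup and put $u=E_{L_0}v$, so that $E_Hu=0$. For $g\in H$ we have $E_{\gen{L_0,g}}v=E_{\gen{L_0,g}}\frac12(u+T_gu)$, and
\[
\sum_g\mu_H(g)\big\|\tfrac12(u+T_gu)\big\|^2\le\tfrac12\|u\|^2+\tfrac12\langle E_Hu,u\rangle=\tfrac12\|u\|^2.
\]
Now use induction on $k$.
\end{proof}

\begin{proposition}\label{prop:45}
Let $v\perp\one$ be a unit vector. At most $r^4$ maximal subhypergroups $H$ satisfy $\|E_Hv\|^2\ge\frac12$.
\end{proposition}
\begin{proof}
Let $\F$ be the family of these $H$, and assume that it is not empty. Choose a probability measure $p$ on $\F$ maximizing $\Ent(p)-4\Ent(\mu_p)$. If $p$ is a point mass, comparison with the uniform measure gives $\log|\F|-4\log r\le0$, and we are done. So suppose that the support of $p$ has at least two members.

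Let $u$ be a real function on $\F$ with $p(u)=0$, and put $\dot\mu=\sum_Hp(H)u(H)\mu_H$. The second derivative of our functional along $(1+\epsilon u)p$ is nonpositive at $\epsilon=0$. This says that
\[
4\sum_{g:\,\mu_p(g)>0}\frac{\dot\mu(g)^2}{\mu_p(g)}\le p(u^2).
\]
Given a real function $f$ on $X$, take $u(H)=\mu_H(f)-\mu_p(f)$. Then $p(u^2)=\dot\mu(f-\mu_p(f))$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:var}
\Var_{p}\big(\mu_H(f)\big)\le\tfrac14\Var_{\mu_p}(f).
\end{equation}
Summing over coordinates extends \eqref{eq:var} to functions $f$ with values in a Hilbert space.

Let $\lambda$ be the largest eigenvalue of $\sum_Hp(H)E_H$ on $\one^\perp$, with unit eigenvector $w$. Testing on $v$ gives $\lambda\ge\frac12$, and Lemma \ref{lem:basic}(1) gives $\lambda<1$. Apply \eqref{eq:var} to $f(g)=T_gw$. Here $\mu_H(f)=E_Hw$ and $\mu_p(f)=\lambda w$, so
\[
\lambda-\lambda^2\le\tfrac14(1-\lambda^2).
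\]
Dividing by $1-\lambda$ gives $\lambda\le\frac13$, a contradiction.
\end{proof}

\begin{theorem}\label{Thm:angle}
Let $v\perp\one$ be a unit vector and let $\alpha\ge0$. At most $r^{2\alpha+5}$ maximal subhypergroups $H$ satisfy $\|E_Hv\|^2\ge e^{-\alpha}$.
\end{theorem}
\begin{proof}
Put $k=\lceil\alpha/\log2\rceil\le2\alpha+1$. For each such $H$, Lemma \ref{lem:sample} gives $L\subset H$, generated by $k$ elements, with $\|(E_L-E_H)v\|^2\le2^{-k}\le\|E_Hv\|^2$. Then $v'=E_Lv$ is nonzero and orthogonal to $\one$, and $\|E_Hv'\|^2\ge\frac12\|v'\|^2$. There are at most $r^k$ possibilities for $v'$, and Proposition \ref{prop:45} applies to each.
\end{proof}

\section{Rigidity of almost invariant sets}\label{Sec:rigidity}

\begin{definition}
For $A\subset X$ and a subhypergroup $H$, put
\[
A_H=\{x:E_H1_A(x)\ge\tfrac34\}.
\]
This is the union of the cosets that have at least three quarters of their measure in $A$. A nonempty set $A$ \emph{detects} $H$ if $\pi(A_H)\ge2\pi(A)^2$.
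\end{definition}

By Markov's inequality $\pi(A_H)\le\frac43\pi(A)$. Detection is a weak condition, since the proportion $\pi(A_H)/\pi(A)$ may be as small as a power of $1/n$. Theorem \ref{Thm:angle} applied directly would then give only a bound of the form $r^{C\log n}$.

\begin{theorem}\label{Thm:rigid}
A nonempty subset of $X$ detects at most $n^2r^{CJ^2}$ maximal subhypergroups.
\end{theorem}

The proof takes up the rest of this section. Let $\F_0$ be a nonempty family of maximal subhypergroups, all detected by one set $A_0$, and fix
\[
\eta=\frac1{20000J^2}.
\]
Call a triple $(\F,\rho,A)$ \emph{admissible} if $\F\subset\F_0$ is nonempty, $\rho$ is a probability measure on $X$, and $A$ detects every member of $\F$. For such a triple put
\[
m=\min_{H\in\F}\mu_H(\log\rho)\le0,\qquad
\phi=\min_{H\in\F}\log\frac{\pi(A_H)}{\pi(A)^2}\in\Big[\log2,\ \log\frac{4n}3\Big].
\]
There are finitely many pairs $(\F,A)$, and $m$ is upper semicontinuous in $\rho$. So we can fix an admissible triple that maximizes
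\begin{equation}\label{eq:objective}
\log|\F|+\frac2\eta\,m+2\phi .
\end{equation}
Compare it with the triple formed by $\F_0$, the measure $\rho\equiv1/r$ and $A_0$. This gives
\begin{equation}\label{eq:loss}
|\F_0|\le n^2r^{2/\eta}|\F|.
\end{equation}
Let $p$ be the uniform measure on $\F$.

\begin{lemma}\label{lem:extremal}
For every probability measure $p'$ on $\F$ and every $Y\subset X$,
\begin{align}
\KL(\mu_{p'}\|\rho)&\le\eta\,\big(\KL(p'\|p)+1\big),\label{eq:sdpi}\\
\sum_Hp(H)\,\pi(Y_H)&\le2e^\phi\,\pi(Y)^2.\label{eq:hc}
\end{align}
\end{lemma}
\begin{proof}
If a function $Z$ on $\F$ satisfies $p\{Z\ge z\}\le e^{-2z}$ for all $z>0$, then $p(e^Z)\le2$.

First take $Z(H)=\eta^{-1}(\mu_H(\log\mu_{p'})-m)$. If $\F'=\{Z\ge z\}$ is nonempty, then $(\F',\mu_{p'},A)$ is admissible. The maximality of \eqref{eq:objective} gives $\log|\F'|+2z\le\log|\F|$. Hence $p(e^Z)\le2$, and \eqref{eq:gibbs} yields
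\[
\mu_{p'}(\log\mu_{p'})\le m+\eta\big(\KL(p'\|p)+\log2\big).
\]
Since $\mu_{p'}(\log\rho)\ge m$, this proves \eqref{eq:sdpi}.

For $Y\ne\emptyset$, take $Z(H)=\log(\pi(Y_H)/\pi(Y)^2)-\phi$. The same argument with the triple $(\F',\rho,Y)$ gives $p(e^Z)\le2$, which is \eqref{eq:hc}.
\end{proof}

Define $a$ by $e^{-a}=e^\phi\pi(A)$, so that
\begin{equation}\label{eq:a}
\pi(A_H)\ge e^{-a}\pi(A)\qquad(H\in\F).
\end{equation}
Our goal is the following bound.

\begin{proposition}\label{prop:a}
We have $a<2000J^2$.
\end{proposition}

We will build sets $Y_0,\dots,Y_J$ whose measure cannot much exceed that of $A$. Inequality \eqref{eq:sdpi} will show that $Y_{j+1}$ almost contains many cosets through each point of $Y_j$. Inequality \eqref{eq:hc} will then force the sets to grow too quickly.

Until Proposition \ref{prop:a} is proved, assume that $a\ge2000J^2$, and put
\[
\kappa=\frac a{20J^2}\ge100,\qquad\text{so that}\qquad \eta a=\frac\kappa{1000}.
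\]
For $H\in\F$ let $\chi_H$ be the multiple of $1_{A_H}$ with $\pi(\chi_H)=e^{-a}\pi(A)$. It is $H$-invariant, and $0\le\chi_H\le1$ by \eqref{eq:a}. Put
\[
q=\sum_Hp(H)\chi_H,\qquad Q_s=\{\xi\in X:q(\xi)\ge e^{-a-s}\}.
\]
When $q(\xi)>0$, define a probability measure on $\F$ by $p_\xi(H)=p(H)\chi_H(\xi)/q(\xi)$, and write $\mu_\xi=\mu_{p_\xi}$. Since $p_\xi\le p/q(\xi)$, inequality \eqref{eq:sdpi} gives
\begin{equation}\label{eq:pointwise}
\KL(\mu_\xi\|\rho)\le\eta\Big(\log\frac1{q(\xi)}+1\Big).
\end{equation}

\begin{lemma}\label{lem:tail}
For $0\le s\le a$,
\[
\pi(Q_s)\le e^{\kappa/10}\pi(A),\qquad\int_{X\setminus Q_s}q\,d\pi\le e^{\kappa/10-a-s}\pi(A).
\]
Moreover $\pi(Q_\kappa)\ge\frac12\pi(A)$.
\end{lemma}
\begin{proof}
Put $F_\xi(g)=T_g1_A(\xi)\in[0,1]$, and suppose $q(\xi)>0$. If $\chi_H(\xi)>0$, then $\mu_H(F_\xi)=E_H1_A(\xi)\ge\frac34$. So $\mu_\xi(F_\xi)\ge\frac34$, and hence $\mu_\xi\{F_\xi\ge\frac12\}\ge\frac12$. By \eqref{eq:event} and \eqref{eq:pointwise},
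\[
\rho(F_\xi)\ge\tfrac12\rho\{F_\xi\ge\tfrac12\}\ge\tfrac18e^{-2\eta}q(\xi)^{2\eta}\ge\tfrac1{10}q(\xi)^{2\eta}.
\]
Since $\int\rho(F_\xi)\,d\pi(\xi)=\pi(A)$, we obtain $\pi(q^{2\eta})\le10\pi(A)$.

On $Q_s$ we have $q^{2\eta}\ge e^{-4\eta a}$. Outside $Q_s$ we have $q\le q^{2\eta}e^{4\eta a-a-s}$. As $10e^{4\eta a}\le e^{\kappa/10}$, the first two bounds follow.

Let $B=Q_\kappa$. The second bound gives $\int_{X\setminus B}q\,d\pi\le\frac18e^{-a}\pi(A)$. Each coset outside $B_H$ has more than a quarter of its measure outside $B$, and $\chi_H$ is constant on cosets. Hence $\int_{X\setminus B_H}\chi_H\,d\pi\le4\int_{X\setminus B}\chi_H\,d\pi$. Averaging over $H$ gives
\[
\sum_Hp(H)\pi(B_H)\ge\sum_Hp(H)\int_{B_H}\chi_H\,d\pi\ge\tfrac12e^{-a}\pi(A)=\tfrac12e^\phi\pi(A)^2.
\]
Now \eqref{eq:hc} gives $\pi(B)\ge\frac12\pi(A)$.
\end{proof}

For $y\in X$ consider the probability measure $K_y=\delta_y*\pi(\,\cdot\mid Q_\kappa)$. By the invariance of $\pi$ and Lemma \ref{lem:tail},
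\begin{equation}\label{eq:K}
K_y\le\frac{2}{\pi(A)}\,\pi,\qquad\int K_y\,d\pi(y)=\pi.
\end{equation}
For $0\le j\le J$ put
\[
t_j=2j\kappa,\qquad s_j=(j^2+3j+1)\kappa,\qquad Y_j=\{y:K_y(Q_{s_j})\ge e^{-t_j}\}.
\]
Note that $s_j\le a$, that $s_{j+1}=s_j+t_j+4\kappa$, and that $o\in Y_0$.

\begin{lemma}\label{lem:step}
If $0\le j<J$ and $y\in Y_j$, then
\[
p\{H:y\in(Y_{j+1})_H\}\ge\tfrac14e^{-s_j-t_j}.
\]
\end{lemma}
\begin{proof}
Write $s=s_j$, $t=t_j$, $s'=s_{j+1}$ and $\nu=K_y(\,\cdot\mid Q_s)$. Choose $\xi$ with law $\nu$, then $H$ with law $p_\xi$, then $g$ with law $\mu_H$. Let $P$ denote probability in this experiment.

By \eqref{eq:pointwise}, the law of $(\xi,g)$ has relative entropy at most $\eta(2a+1)\le3\kappa/1000$ with respect to $\nu\otimes\rho$. Also $\log2\le7\kappa/1000$. So \eqref{eq:event} gives, for every event $\mathcal E$ determined by $(\xi,g)$,
\begin{equation}\label{eq:rare}
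(\nu\otimes\rho)(\mathcal E)\le e^{-\kappa}\quad\Longrightarrow\quad P(\mathcal E)\le\tfrac1{100}.
\end{equation}

For $g\in X$ define
\[
q_g=\sum_Hp(H)\mu_H(g)\chi_H,\qquad S_g=\big\{x:q_g(x)>\tfrac1{100}e^{-a-s}\rho(g)\big\}.
\]
Only subhypergroups that contain $g$ contribute to $q_g$. Therefore \emph{$S_g$ is $\gen g$-invariant}. We also have $\sum_gq_g=q$ and $\mu_\xi(g)=q_g(\xi)/q(\xi)$. We bound the probabilities of three events.

First, if $\xi\in Q_s\setminus S_g$, then $\mu_\xi(g)\le\rho(g)/100$. Summing over $g$ gives $P\{\xi\notin S_g\}\le\frac1{100}$.

Second, the event $\{\xi\in S_g\text{ and }\nu(S_g)<e^{-\kappa}\}$ has $\nu\otimes\rho$-measure at most $e^{-\kappa}$. By \eqref{eq:rare} its probability is at most $\frac1{100}$.

Third, Lemma \ref{lem:tail} gives
\[
\sum_g\rho(g)\,\pi(S_g\setminus Q_{s'})\le100\,e^{a+s}\int_{X\setminus Q_{s'}}q\,d\pi\le100\,e^{-t-3.9\kappa}\pi(A).
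\]
By Markov's inequality and \eqref{eq:rare}, the event $\pi(S_g\setminus Q_{s'})>100\,e^{-t-2.9\kappa}\pi(A)$ has probability at most $\frac1{100}$.

Call $g$ \emph{good} if
\[
\nu(S_g)\ge e^{-\kappa}\qquad\text{and}\qquad\pi(S_g\setminus Q_{s'})\le100\,e^{-t-2.9\kappa}\pi(A).
\]
We have shown that $g$ is good with probability at least $0.97$. Let $g$ be good and let $y'\in\gen gy$. By Lemma \ref{lem:basic}(2),
\[
K_{y'}(S_g)=K_y(S_g)\ge K_y(Q_s)\,\nu(S_g)\ge e^{-t-\kappa}.
\]
Together with \eqref{eq:K} this gives
\[
K_{y'}(Q_{s'})\ge K_{y'}(S_g)-K_{y'}(S_g\setminus Q_{s'})\ge e^{-t-\kappa}-200\,e^{-t-2.9\kappa}\ge e^{-t-2\kappa}.
\]
Thus $\gen gy\subset Y_{j+1}$. In particular $\delta_g*\delta_y$ is supported in $Y_{j+1}$.

It follows that $E_H1_{Y_{j+1}}(y)\ge\mu_H\{g\text{ good}\}$ for every $H$. By Markov's inequality,
\[
P\{y\in(Y_{j+1})_H\}\ge1-4\cdot0.03\ge\tfrac12.
\]
Finally, $\nu\le2e^t\pi/\pi(A)$ by \eqref{eq:K}, and $q\ge e^{-a-s}$ on the support of $\nu$. So the law of $H$ satisfies
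\[
P(H)=p(H)\int\frac{\chi_H}q\,d\nu\le p(H)\,e^{a+s}\,\frac{2e^t}{\pi(A)}\,\pi(\chi_H)=2e^{s+t}p(H).
\]
The last two displays prove the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:a}]
Integrate Lemma \ref{lem:step} over $y\in Y_j$ and apply \eqref{eq:hc}. This gives
\[
\tfrac14e^{-s_j-t_j}\pi(Y_j)\le2e^\phi\pi(Y_{j+1})^2.
\]
Put $\Lambda=s_J+t_J+\log8$ and $x_j=-\log\pi(Y_j)-\phi-\Lambda$. Then $x_{j+1}\le x_j/2$. Since $o\in Y_0$, we have $x_0\le\log n$, and so $x_J\le1$. That is,
\[
\pi(Y_J)\ge e^{-\phi-\Lambda-1}.
\]
On the other hand, \eqref{eq:K}, Markov's inequality and Lemma \ref{lem:tail} give
\[
\pi(Y_J)\le e^{t_J}\pi(Q_{s_J})\le e^{t_J+\kappa/10}\pi(A)=e^{t_J+\kappa/10-a-\phi}.
\]
Therefore
\[
a\le s_J+2t_J+\frac\kappa{10}+\log8+1\le(J^2+7J+2)\kappa\le10J^2\kappa=\frac a2.
\]
This contradicts the assumption $a\ge2000J^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:rigid}]
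Put $v=1_A-\pi(A)\one$. Then $v\perp\one$ and $\|v\|^2\le\pi(A)$. Let $H\in\F$. Since $A$ detects $H$, \eqref{eq:a} gives
\[
\|E_Hv\|^2=\|E_H1_A\|^2-\pi(A)^2\ge\big(\tfrac9{16}-\tfrac12\big)\pi(A_H)\ge\tfrac1{16}e^{-a}\pi(A).
\]
In particular $v\ne0$. By Proposition \ref{prop:a} and Theorem \ref{Thm:angle} with $\alpha=2000J^2+3$, we get $|\F|\le r^{4000J^2+11}$. Now use \eqref{eq:loss}.
\end{proof}

\section{Number of intermediate subfactors}\label{Sec:number}
It remains to find a set that detects a large part of the family of maximal subhypergroups. We first cover this family by a few sets of small measure. Fix
\[
c_0=e^{-210}.
\]
Decompose $\one^\perp$ as an orthogonal sum of subspaces that are irreducible for the operators $T_g$. There are fewer than $r$ summands. For a summand $V$ and a subhypergroup $L$, put
\[
\beta_V(L)=\frac{\dim E_LV}{\dim V}.
\]

\begin{lemma}\label{lem:square}
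We have $\sum_g\pi(g)\,\beta_V(\gen{L,g})\le\beta_V(L)^2$.
\end{lemma}
\begin{proof}
Restrict all operators to $V$, and put $R=\sum_g\pi(g)T_g^*E_LT_g$. By \eqref{eq:frob},
\[
RT_h=\sum_{g,k}\pi(g)c_{hg}^k\,T_g^*E_LT_k=\sum_{g,k}\pi(k)c_{\bar hk}^g\,T_g^*E_LT_k=\sum_k\pi(k)(T_kT_{\bar h})^*E_LT_k=T_hR.
\]
So $R$ is a scalar by Schur's lemma. Since the $T_g$ are contractions, $\Tr R\le\Tr E_L$, and the scalar is at most $\beta_V(L)$.

The operator $E_LT_gE_L$ fixes every vector of $E_{\gen{L,g}}V$. The dimension of this space is therefore at most the squared Hilbert--Schmidt norm $\Tr(E_LT_g^*E_LT_g)$. The $\pi$-average of that norm is $\Tr(E_LR)\le\beta_V(L)^2\dim V$.
\end{proof}

\begin{proposition}\label{prop:cover}
There are at most $r^{CJ}$ subsets of $X$, each of measure at most $c_0$, such that all but at most $r^C$ maximal subhypergroups are contained in one of them.
\end{proposition}
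\begin{proof}
Fix an orthonormal basis of each summand $V$. If $\beta_V(H)\ge c_0^2/2$ for some $V$, then $\|E_Hv\|^2\ge c_0^2/2$ for one of these basis vectors $v$. By Theorem \ref{Thm:angle}, this happens for at most $r^C$ maximal $H$.

Let $H$ be any other maximal subhypergroup. Since $1_H$ is $H$-invariant and not constant, there is a summand $V$ with $0<\beta_V(H)<c_0^2/2$. Sum Lemma \ref{lem:sample}, with $k=700$, over the basis of $V$. This gives $L\subset H$, generated by $700$ elements, with $\beta_V(L)\le\beta_V(H)+2^{-700}\le c_0^2$. Put
\[
S(V,L)=\{g:\beta_V(\gen{L,g})>\beta_V(L)^{3/2}\}.
\]
By Lemma \ref{lem:square} and Markov's inequality, $\pi(S(V,L))\le\beta_V(L)^{1/2}\le c_0$.

If some $g\in H$ lies outside $S(V,L)$, replace $L$ by $\gen{L,g}$ and repeat. After $j$ replacements,
\[
\frac1n\le\beta_V(H)\le\beta_V(L)\le2^{-(3/2)^j},
\]
so $j\le2J$. When the process stops, $H\subset S(V,L)$. At most $r^{701+2J}$ pairs $(V,L)$ can occur.
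\end{proof}

\begin{proposition}\label{prop:seed}
Let $\F_0$ be a nonempty family of subhypergroups, all contained in one set of measure at most $c_0$. Then some set $Y$ detects at least $r^{-CJ}|\F_0|$ members of $\F_0$.
\end{proposition}
\begin{proof}
\emph{Step 1: a stable pair.} Consider pairs $(\F,A)$ such that $\F\subset\F_0$ is nonempty, $\pi(A)\le c_0$, and $\mu_H(A)\ge\frac9{10}$ for all $H\in\F$. By hypothesis there is one with $\F=\F_0$. For such a pair put
\[
d=-\log\pi(A)\ge210,\qquad\epsilon=e^{-d/50},\qquad\gamma=\epsilon\,\pi(A).
\]
Call the pair \emph{stable} if it has the following property:
\begin{equation}\label{eq:stable}
\text{if $\mu_H(S)\ge\tfrac14$ for at least $|\F|/(4r)$ members $H$ of $\F$, then $\pi(S)\ge\gamma$.}
\end{equation}

Suppose that a set $S$ violates \eqref{eq:stable}, and let $\mu_H(S)\ge\frac14$. Choose $g_1,\dots,g_{160}$ independently with law $\mu_H$, and put
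\[
S'=\Big\{x:\frac1{160}\sum_iT_{g_i}1_S(x)\ge\frac18\Big\}.
\]
For $x\in H$, the variables $T_{g_i}1_S(x)$ lie in $[0,1]$ and have mean $\mu_H(S)\ge\frac14$. By Chebyshev's inequality, $x\in S'$ with probability at least $\frac9{10}$. So $\mu_H(S')\ge\frac9{10}$ for some choice of the $g_i$. For every choice, Markov's inequality gives
\[
\pi(S')\le8\pi(S)<8\gamma\le e^{-1.01d}.
\]
There are $r^{160}$ choices. So one set $S'$ serves a subfamily $\F'$ with $|\F'|\ge r^{-163}|\F|$, and we replace $(\F,A)$ by $(\F',S')$.

Each replacement multiplies $d$ by at least $1.01$, and always $d\le\log n$. After at most $CJ$ replacements we therefore reach a stable pair $(\F,A)$ with $|\F|\ge r^{-CJ}|\F_0|$.

\emph{Step 2: the union is small.} As long as some $x\in X$ lies in at least one, but fewer than $|\F|/(2r)$, of the remaining members of $\F$, discard those members. This happens at most $r$ times, so a nonempty family $\F^*$ remains. Let $U$ be its union. For $x\in U$, let $\F_x$ consist of the members of $\F^*$ that contain $x$, and let $U_x$ be their union.

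Then $|\F_x|\ge|\F|/(2r)$, so $\pi(U_x)\ge\gamma$ by \eqref{eq:stable}. The set $U_x$ is $\gen x$-invariant, and $z\in U_x$ if and only if $x\in U_z$.

Put $F_x(g)=T_g1_A(x)$. For $H\in\F_x$ we have $\mu_H(F_x)=\mu_H(A)\ge\frac9{10}$. Hence $\mu_H\{F_x\ge\frac12\}\ge\frac8{10}$ and $\mu_H(A\cap\{F_x\ge\frac12\})\ge\frac7{10}$. By \eqref{eq:stable}, $\int_AF_x\,d\pi\ge\gamma/2$ for every $x\in U$. The integral of the left side over all $x\in X$ is $\pi(A)^2$. So
\begin{equation}\label{eq:U}
\pi(U)\le\frac{2\pi(A)^2}\gamma=\frac{2\pi(A)}\epsilon .
\end{equation}

\emph{Step 3: the set $Y$.} Put
\[
\theta=\frac{\gamma^2}{2\pi(U)},\qquad\psi(y)=(\delta_y*\pi|_U)(U),\qquad Y=\{\psi\ge\theta\}.
\]
Since $\pi(\psi)=\pi(U)^2$, Markov's inequality and \eqref{eq:U} give
\begin{equation}\label{eq:Y}
\pi(Y)\le\frac{2\pi(U)^3}{\gamma^2}\le\frac{16\pi(A)}{\epsilon^5}.
\end{equation}
Let $g,y\in U$ and $y'\in\gen gy$. The two parts of Lemma \ref{lem:basic}(2) give
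\[
\psi(y')\ge(\delta_{y'}*\pi|_{U_y})(U_g)=(\delta_y*\pi|_{U_y})(U_g)=\pi(U_y\cap U_g).
\]
For $y\in U$ let $B_y=\{g\in U:\pi(U_y\cap U_g)<\theta\}$. The last display shows that $\delta_g*\delta_y$ is supported in $Y$ whenever $g\in U\setminus B_y$. Hence
\begin{equation}\label{eq:inY}
H\in\F^*\ \text{ and }\ \mu_H(B_y)<\tfrac14\quad\Longrightarrow\quad y\in Y_H.
\end{equation}

\emph{Step 4: dependent random choice.} For $y\in U$, the symmetry of the relation $z\in U_g$ gives
\[
\int_{U_y}\pi(B_y\cap U_z)\,d\pi(z)=\int_{B_y}\pi(U_y\cap U_g)\,d\pi(g)\le\theta\,\pi(U)=\frac{\gamma^2}2.
\]
As $\pi(U_y)\ge\gamma$, the points $z\in U$ with $\pi(B_y\cap U_z)<\gamma$ have measure at least $\gamma/2$. Averaging over $y\in U$, we find one $z\in U$ for which the set
\[
G=\{y\in U:\pi(B_y\cap U_z)<\gamma\}
\]
has measure at least $\gamma/2$.

Let $y\in G$. The members of $\F_z$ are contained in $U_z$. So by \eqref{eq:stable}, applied to $B_y\cap U_z$, fewer than $|\F|/(4r)\le|\F_z|/2$ of them have $\mu_H(B_y)\ge\frac14$. By \eqref{eq:inY}, $y\in Y_H$ for at least half of the $H\in\F_z$.

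Thus the average of $\pi(Y_H\mid G)$ over $H\in\F_z$ is at least $\frac12$. At least a third of the $H\in\F_z$ therefore satisfy $\pi(Y_H)\ge\pi(G)/4\ge\gamma/8$. For these $H$, \eqref{eq:Y} gives
\[
\frac{\pi(Y_H)}{\pi(Y)^2}\ge\frac{\epsilon^{11}}{2048\,\pi(A)}=\frac{e^{39d/50}}{2048}\ge2.
\]
So $Y$ detects at least $|\F|/(6r)$ members of $\F_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:hyper}]
Let $\F_0$ be the family of maximal subhypergroups contained in one of the sets of Proposition \ref{prop:cover}. By Proposition \ref{prop:seed} and Theorem \ref{Thm:rigid}, $|\F_0|\le r^{CJ}\cdot n^2r^{CJ^2}$. There are at most $r^{CJ}$ such sets and at most $r^C$ further maximal subhypergroups. Since $J\le C\log\log n$ for $n\ge3$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
The basic construction gives an order reversing bijection from $\mathcal L(N\subset M)$ to $\mathcal L(M\subset M_1)$. The subfactor $M\subset M_1$ is irreducible of index $n$, and $\dim(M'\cap M_2)=D$. So we may assume that $N'\cap M_1$ is abelian. By Proposition \ref{prop:dictionary}, we have to count the minimal and the maximal subhypergroups of a hypergroup with $D$ elements and order $n$. A minimal one is generated by a single element, so there are fewer than $D$ of them. Theorem \ref{Thm:hyper} bounds the number of maximal ones.
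\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:app}]
We apply Theorem \ref{Thm:hyper} and use $r\le n$.

(1) Bischoff \cite{Bf} proved that a finite index subnet $\mathcal A$ of a local conformal net $\mathcal B$ is the fixed point net of a finite hypergroup $X$ of order $[\mathcal B:\mathcal A]$. He also proved that $H\mapsto\mathcal B^H$ is an order reversing bijection from the subhypergroups of $X$ to the intermediate nets.

(2) Let $(b_x)$ be the basis of the fusion ring, with Frobenius--Perron dimensions $d_x$. The elements $\delta_x=b_x/d_x$ form a hypergroup with $\omega(x)=d_x^2$. Its subhypergroups are the bases of the fusion subrings.

(3) The comodules of the Hopf algebra form a fusion category of dimension $n$, and its fusion subcategories correspond to the Hopf subalgebras \cite{EGNO}. Apply (2).

(4) The adjacency matrices, divided by their valencies, form a hypergroup whose weights are the valencies. Its subhypergroups are the closed subsets.

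(5) Apply (4) to the scheme of orbitals of the action on cosets. Its closed subsets correspond to the intermediate subgroups.

(6) If $S$ is simple, the graph of each automorphism of $S$ is a maximal subgroup of $S\times S$. Apply (5) to the trivial subgroup of $S\times S$.
\end{proof}

\begin{remark}
The first bound in Theorem \ref{Thm:main} is at most $n^3$ when $\log D\le\log n/(C(\log\log n)^2)$. So Conjecture \ref{conj} holds in that range, provided one of the two relative commutants is abelian.
\end{remark}

\begin{remark}
The main obstacle to removing the abelian hypothesis is Lemma \ref{lem:step}, in which the law of $H$ is chosen separately for each point $y\in Y_j$. For a general subfactor, $Y_j$ would be a spectral projection that need not commute with the $H$-invariant operators, and we do not know a substitute for this choice.
\end{remark}

\end{document}
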